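\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\sur}{sur}

\title{Sharp degree conditions for powers of Hamiltonian cycles in multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a multipartite graph on $n$ vertices with no part larger than $n/r$, in which no vertex misses more than a $1/r$ proportion of another part. We prove that exceeding this degree bound by a constant, in a single part, forces the $(r-1)$-st power of a Hamiltonian cycle. This removes the linear error term from a theorem of DeBiasio, Martin, and Molla. When no part has order close to $n/r$, we determine the exact threshold for large $n$. In particular, any proportional degree strictly above $1-1/r$ then suffices. We show that this last statement fails for balanced tripartite graphs and $r=3$.
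\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r\ge2$. An \emph{$(r-1)$-path} (respectively \emph{$(r-1)$-cycle}) in a graph is a linear (respectively cyclic) sequence of distinct vertices in which any two at distance less than $r$ are adjacent. Thus a Hamiltonian $(r-1)$-cycle is the $(r-1)$-st power of a Hamiltonian cycle. In a graph on $n$ vertices, minimum degree $(1-\frac1r)n$ forces a perfect $K_r$-tiling when $r$ divides $n$, by the theorem of Hajnal and Szemer\'edi \cite{HS}. For large $n$ it also forces a Hamiltonian $(r-1)$-cycle, as shown by Koml\'os, S\'ark\"ozy, and Szemer\'edi \cite{KSS3}.

For a $k$-partite graph $G$ with nonempty parts $\cP=(V_1,\dots,V_k)$, put
\[
\delta_\cP(G)=\min\left\{\frac{\deg(v,V_i)}{|V_i|}: i\in[k],\ v\notin V_i\right\}.
\]
Moon and Moser \cite{MoMo} showed that a balanced bipartite graph with $\delta_\cP(G)>\frac12$ and $n\ge4$ is Hamiltonian. Fischer \cite{F} conjectured that a balanced $r$-partite graph with $\delta_\cP(G)\ge1-\frac1r$ has a perfect $K_r$-tiling. For large $n$ this is true apart from an example of Catlin \cite{C}. The cases $r=3,4$ are due to Magyar and Martin \cite{MM} and to Martin and Szemer\'edi \cite{MS}. Asymptotic versions were obtained by Keevash and Mycroft \cite{KM1} and by Lo and Markstr\"om \cite{LM}, and Keevash and Mycroft \cite{KM2} proved the exact statement for balanced $k$-partite graphs with any $k\ge r$. For powers of cycles, DeBiasio, Martin, and Molla proved the following.

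\begin{theorem}[\cite{DMM}]\label{thm:DMM}
Let $k\ge r\ge2$ and $\gamma>0$, and let $n$ be sufficiently large. Every $k$-partite graph $G$ on $n$ vertices with parts of order at most $n/r$ and $\delta_\cP(G)\ge1-\frac1r+\gamma$ has a Hamiltonian $(r-1)$-cycle.
\end{theorem}

Lang and Sanhueza-Matamala \cite{LS} later extended the balanced case to a bandwidth theorem, with the same error term $\gamma$. The main problem posed in \cite{DMM} is to find an exact version of Theorem~\ref{thm:DMM}. We know of no earlier result that removes $\gamma$ for any $r\ge3$.

Let $D_i$ be the largest number of non-neighbours in $V_i$ of a vertex outside $V_i$, and define the \emph{surplus} of $G$ by
\[
\sur(G)=\sum_{i=1}^k\bigl(|V_i|-rD_i\bigr).
\]
The condition $\delta_\cP(G)\ge1-\frac1r$ says that every summand is nonnegative. The hypothesis of Theorem~\ref{thm:DMM} gives $\sur(G)\ge r\gamma n$. Our first result is that a constant surplus is enough.

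\begin{theorem}\label{thm:const}
For every $r\ge2$ there exists $C=C(r)$ such that the following holds for all $k$ and $n$. If $G$ is a $k$-partite graph on $n$ vertices with parts of order at most $n/r$,
\[
\delta_\cP(G)\ge1-\frac1r\qquad\text{and}\qquad\sur(G)\ge C,
\]
then $G$ has a Hamiltonian $(r-1)$-cycle.
\end{theorem}

Our second result gives the exact threshold when no part is close to the largest possible order.

\begin{theorem}\label{thm:exact}
For every $r\ge2$ and $0<\sigma<1$ there exists $n_0$ such that the following holds for all $k$ and all $n\ge n_0$. If $G$ is a $k$-partite graph on $n$ vertices with parts of order at most $(1-\sigma)n/r$,
\[
\delta_\cP(G)\ge1-\frac1r\qquad\text{and}\qquad\sur(G)\ge2,
\]
then $G$ has a Hamiltonian $(r-1)$-cycle.
\end{theorem}

Since $\delta_\cP(G)>1-\frac1r$ implies $\sur(G)\ge k$, we obtain the following.

\begin{corollary}\label{cor}
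Let $G$ be $k$-partite with parts of order at most $n/r$ and $\delta_\cP(G)>1-\frac1r$. If $k\ge C(r)$, or if $G$ is balanced, $k>r$, and $n$ is large, then $G$ has a Hamiltonian $(r-1)$-cycle.
\end{corollary}

In view of \cite{MoMo} and \cite{KM2}, one would expect $\delta_\cP(G)>1-\frac1r$ to suffice for all large graphs with parts of order at most $n/r$. Part (c) below shows that it does not. Part (a) shows that Theorem~\ref{thm:exact} is best possible, and part (b) shows that the constant in Theorem~\ref{thm:const} must depend on $r$. We do not determine the least value of $C(r)$.

\begin{proposition}\label{prop:ex}
There are graphs with $\delta_\cP(G)\ge1-\frac1r$ and no Hamiltonian $(r-1)$-cycle of each of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item with any prescribed positive $D_1,\dots,D_k$ and any prescribed part orders $|V_i|\ge rD_i$ for which the surplus is at most $1$;
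\item with parts of order at most $n/r$, surplus $r-1$, and $n$ arbitrarily large;
\item with $k=r=3$, parts of order $3D+1$, and $\delta_\cP(G)=\frac{2D+1}{3D+1}>\frac23$, for every large $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start from Catlin's graph, as generalized in \cite{KM2}. Its vertex set is the disjoint union of sets $A,B,I^3,\dots,I^r$, each with $D_i$ vertices in the $i$-th part. Vertices in different parts are adjacent unless both lie in the same $I^c$, or one lies in $A$ and the other in $B$. Add some \emph{universal} vertices, each adjacent to everything outside its own part.

Follow a Hamiltonian $(r-1)$-cycle and look only at the vertices of $A\cup B$. The number of switches between $A$ and $B$ is even and positive. At each switch we skip at least $r-1$ consecutive vertices, and one of them is universal because $I^3\cup\dots\cup I^r$ contains no $K_{r-1}$. So there are at least as many universal vertices as switches, which proves (a).

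For (c), take $D_1=D_2=D_3=D$ and add one universal vertex to each part. Along a Hamiltonian $2$-cycle the parts repeat with period $3$. The $3D$ distances between successive vertices of $I^3$ are at least $3$ and sum to $9D+3$, so at most three of them exceed $3$. As distance $3$ preserves the part, there are disjoint arcs $Q_1,Q_2,Q_3$ of $3D-2$ vertices such that $I^3\cap V_i$ occupies every third position of $Q_i$.

There are exactly two switches, so the cycle can be cut into an arc containing $A$ and an arc containing $B$. Suppose the first has $q_i$ vertices in $Q_i$. Then $D=|A\cap V_j|=\frac13\sum_{i\ne j}q_i+O(1)$ for each $j$, whence $q_i=\frac32D+O(1)$ for each $i$. So each of the three arcs $Q_i$ contains one of the two cuts, a contradiction.

For (b), split each of $r$ parts into $r$ equal sets labelled $1,\dots,r$. Join two vertices when their parts differ and their labels differ. Along an $(r-1)$-path both parts and labels have period $r$, so the path meets at most $r$ of the $r^2$ sets. Now add a part of $r-1$ universal vertices. Deleting them from a Hamiltonian $(r-1)$-cycle would leave at most $r-1$ such paths, which is too few.
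\end{proof}

\section{Observations, definitions and tools}

We prove Theorems~\ref{thm:const} and~\ref{thm:exact} together, by contradiction. The merging of parts in the first step is taken from \cite{DMM}.

\begin{observation}\label{obs:setup}
If Theorem~\ref{thm:const} or Theorem~\ref{thm:exact} fails, then for some fixed $k$ there is a sequence of $k$-partite graphs $G$ with $n\to\infty$, none having a Hamiltonian $(r-1)$-cycle, with the following properties. We have $n/r\ge|V_1|\ge\dots\ge|V_k|$ and $|V_i|/n\to\alpha_i$. There are integers $D_i\le|V_i|/r$ such that every vertex outside $V_i$ has at most $D_i$ non-neighbours in $V_i$, and $N=\sum_iD_i$ satisfies $n-rN=o(n)$. Moreover, according to which theorem fails, we are in one of two cases.
\begin{description}
\item[Case I] $n-rN\to\infty$, and any two parts together have more than $n/r$ vertices.
\item[Case II] $n-rN\ge2$, and $0<\alpha_i<1/r$ for all $i$.
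\end{description}
\end{observation}

\begin{proof}
Take counterexamples whose surplus, respectively order, tends to infinity. Merging two parts and deleting the edges between them preserves $\delta_\cP\ge1-\frac1r$ and does not decrease the surplus. In Case I, merge two parts whenever their union has order at most $n/r$. In Case II, do so whenever the union has order at most $(1-\sigma/2)n/r$. At most one part is then smaller than $\sigma n/(4r)$, and we merge it with any other part.

Now $k$ is bounded, and we pass to a subsequence on which $k$ is fixed and the proportions converge. Finally, as long as $n-rN>\sqrt n$, increase by one some $D_i$ with $|V_i|-rD_i\ge r$.
\end{proof}

We fix such a sequence, pass to subsequences freely, and assume that $n$ is large. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $r$, $k$, and the $\alpha_i$. A quantity is \emph{bounded} if it has some bound independent of $n$.

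\begin{definition}[Columns and patterns]
An index $i$ is a \emph{column} if $\alpha_i>0$, and it is \emph{full} if $\alpha_i=1/r$. A \emph{pattern} is a set of $r$ columns containing all the full ones. Two distinct columns are \emph{compatible} if some pattern contains both.
\end{definition}

If $\alpha_k=0$, then we are in Case I, $k=r+1$, and the columns $1,\dots,r$ are full. The set $[r]$ is always a pattern, and every column lies in a pattern. If some column is not full, then there are more than $r$ columns. Two distinct columns are compatible unless there are exactly $r-1$ full columns and neither of the two is full; in that event both are compatible with column $1$. In Case II we have $k>r$, and every $r$-set of columns is a pattern.

\subsection{Rows}
We use the row decompositions of Keevash and Mycroft \cite{KM2}. Consider partitions of $\bigcup_{\alpha_i>0}V_i$ into \emph{rows} $W_1,\dots,W_s$, with positive integer \emph{weights} $p_1+\dots+p_s=r$, such that
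\begin{itemize}
\item $|W_a\cap V_i|=(p_a/r+o(1))|V_i|$ for every row $a$ and column $i$;
\item only $o(n^2)$ non-adjacent pairs lie in different rows and compatible columns.
\end{itemize}
There is such a partition with $s=1$. Choose a subsequence and a partition with $s$ as large as possible. Then there is $\rho>0$ such that, for large $n$,
\begin{equation}\label{eq:nonsplit}
\parbox{0.85\textwidth}{if $t\in[p_a-1]$ and $S\subseteq W_a$ has $t|V_i|/r\pm\rho n$ vertices in each column $i$, then at least $\rho n^2$ non-adjacent pairs between $S$ and $W_a\setminus S$ lie in compatible columns.}
\end{equation}
Indeed, otherwise a diagonal subsequence would admit $s+1$ rows.

A row is \emph{thin} if its weight is $1$, and \emph{thick} otherwise. For $J\subseteq[s]$ write $p(J)=\sum_{a\in J}p_a$. Let $\theta\to0$ sufficiently slowly. A vertex in a row is \emph{good} if it has at most $\theta n$ non-neighbours that lie in another row and in a column compatible with its own. All other vertices, including those of $V_k$ when $\alpha_k=0$, are \emph{bad}. There are $o(n)$ bad vertices.

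\subsection{The reduced graph}
Fix constants $\eps\ll d\ll\rho$, where $d$ is also small in terms of $r$, $k$, and the $\alpha_i$. A pair of sets is \emph{$\eps$-regular} if passing to subsets of proportion at least $\eps$ changes its density by at most $\eps$. It is \emph{$(d,\eps)$-super-regular} if, in addition, each vertex is adjacent to at least a $d$ proportion of the opposite set.

We work with disjoint \emph{clusters} of a common order $m$, each consisting of good vertices from one row and one column, and with a graph $R$ on the clusters. A set of $t$ clusters in column $i$ has \emph{measure} $tm/|V_i|$. A \emph{block} is the set of clusters in a given row and column. An $r$-clique of $R$ is \emph{standard} if its columns form a pattern and it has $p_a$ clusters in each row $a$.

We identify cliques with their indicator vectors in $\mathbb Z^{V(R)}$ and write $e_X$ for the unit vector of a cluster $X$. A real vector is \emph{balanced} if, for some $t$, its entries sum to $p_at$ on each row $a$ and to $t$ on each full column. Let $\Lambda^*$ be the group of balanced integer vectors with $t\in\mathbb Z$. Let $\Lambda\subseteq\Lambda^*$ be the group generated by the standard cliques.

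\begin{lemma}\label{lem:reg}
There is a bounded family of clusters covering all but at most $\eps n$ vertices, and a graph $R$ on it, with the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Adjacent clusters form an $\eps$-regular pair of density at least $d$. All but $O(d)n^2$ edges of $G$ join adjacent clusters.
\item\label{R2} Clusters in different rows and compatible columns are adjacent.
\item\label{R3} Each block of row $a$ has measure $p_a/r+O(\eps)$. The non-neighbours of a cluster in any other column have measure at most $1/r+O(d)$.
\item\label{R4} Let $t\in[p_a-1]$, and let $S$ be a set of clusters of row $a$ with measure $t/r\pm\sqrt d$ in every column. Then there are $X\in S$ and a column $j$, compatible with that of $X$, such that the non-neighbours of $X$ lying in $S$ and in column $j$ have measure at most $1/r-\rho/2$.
\item\label{R5} $R$ has a perfect tiling by standard cliques in which every edge is a $(d,\eps)$-super-regular pair.
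\item\label{R6} $\Lambda$ has finite index in $\Lambda^*$.
\end{enumerate}
\end{lemma}

This is proved in Section~\ref{sec:reg}. We may assume that $R$, with its rows and columns, does not depend on $n$.

Let $W$ be a union of rows of total weight $p$. By \ref{R3}, any $t$ clusters outside a column have common neighbours of measure at least $(p-t)/r-O(d)$ in that column within $W$. We use this, together with \ref{R2}, to extend cliques greedily without further comment.

\begin{fact}\label{fact:change}
Let $W$ be a union of rows of total weight $p\ge2$. Any two $(p-1)$-cliques of $R$ in $W$ on the same columns are joined by a sequence of such cliques in which consecutive members differ in one cluster.
\end{fact}

\begin{proof}
To turn $(X_1,\dots,X_{p-1})$ into $(X_1',\dots,X_{p-1}')$, do the following for $l=p-1,\dots,1$. Replace $X_1,\dots,X_{l-1}$ one at a time by clusters that keep the clique and are also adjacent to $X_l'$. Then replace $X_l$ by $X_l'$. Each choice has $p-1$ constraints.
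\end{proof}

\subsection{Words}
The next definition describes an $(r-1)$-path or $(r-1)$-cycle in which only some vertices have been chosen.

\begin{definition}[Words, links and tours]
A \emph{word} is a linear or cyclic sequence whose letters are clusters, which may repeat, or vertices of $G$, which may not. Letters at distance less than $r$ are \emph{close}. We require that
\begin{itemize}
\item close vertices are adjacent in $G$, and close clusters are adjacent in $R$;
\item for each occurrence of a cluster $X$, the vertices close to it have at least $(d/2)^rm$ common neighbours in $X$.
\end{itemize}
For ordered $r$-cliques $K,K'$ of $R$, a \emph{link} from $K$ to $K'$ is a linear word beginning with $K$ and ending with $K'$. If $K=K'$ it is a \emph{loop} at $K$. A \emph{tour} is a cyclic word obtained by juxtaposing vertex-disjoint links, each beginning with the clique with which the previous one ends. The tour \emph{visits} these cliques.
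\end{definition}

A loop at a visited clique can be added to a tour, provided that no vertex is repeated. The word $K$ is itself a loop. If $K$ and $K'$ differ in one position, then $KK'$ is a link. When the length of a link is divisible by $r$, we cut it into \emph{rounds} of $r$ letters. The \emph{load} of a word is the vector whose entry at $X$ counts the letters equal to $X$ or lying in $X$. Its \emph{residue} is $m\one$ minus its load.

Let $K$ be an $r$-clique of $R$. A clique $x$ of $G$ inside the clusters of $K$ is \emph{$K$-typical} if, for each $X\in K$, the vertices of $x\setminus X$ have at least $(d/2)^rm$ common neighbours in $X$. By regularity, only an $O(\eps)$ proportion of the tuples from any given clusters of $K$ fail this neighbourhood condition.

Suppose that $K$ and $K'$ use the same column in each position, that $i$ is one of these columns, and that they differ in at most one column other than $i$. Let $\cF(K,K',i)$ consist of the sets with one vertex from each cluster of $K\cup K'$ outside column $i$ which meet $K$ in a $K$-typical clique and $K'$ in a $K'$-typical clique. These sets have a common order $h\in\{r-1,r\}$. By the counting lemma there are at least $(d/2)^{r^2}m^h$ of them.

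\begin{lemma}[Insertion]\label{lem:insert}
Suppose that the neighbourhood of a vertex $z$ contains more than $rn^{h-1}$ members of $\cF(K,K',i)$ that avoid a set $Q$. Then there is a link of five rounds from $K$ to $K'$ whose vertices are $z$ and $2r-2$ vertices that lie in clusters and avoid $Q$. Every letter other than $z$ lies in the column that $K$ prescribes for its position, and $z$ has a position of column $i$. If $K=K'$, then the letters other than $z$ have load $5K-e_Z$, where $Z$ is the cluster of $K$ in column $i$.
\end{lemma}

We say that $z$ \emph{stands in column $i$}. Note that the hypothesis for $(K,K')$ implies the hypothesis for $(K',K)$, $(K,K)$, and $(K',K')$.

\begin{proof}
We use the standard deletion argument for finding tight paths. From the given members, repeatedly delete one that is the only remaining member containing some $(h-1)$-set. At most $hn^{h-1}$ are deleted. In the nonempty family that remains, any vertex of any member can be exchanged for another vertex of the same cluster.

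Order the positions cyclically, starting just after that of column $i$. Take a member, and let $x$ be its part in $K$. Exchange its vertices in the clusters of $K'$ one at a time, in this order, and let $y$ be the part in $K'$ of the final member. Then $x\,z\,y$ is an $(r-1)$-path. Let $K^-$ be the initial segment of $K$ ending with column $i$, and let $K^+$ be the final segment of $K'$ starting with column $i$. By typicality, $K\,K^-x\,z\,y\,K^+K'$ is the required link.
\end{proof}

\section{Overview of the proof}

We look for a short tour that contains every vertex outside the clusters and whose residue lies in $\Lambda$. The blow-up lemma turns such a tour into a Hamiltonian $(r-1)$-cycle. As in \cite{KM1,KM2,LS}, the obstacles concern connectivity, space, and divisibility. Without the term $\gamma$, the reduced graph can exhibit all three, so they must be overcome using edges that it does not record.

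For connectivity we use an exact count: any $r$ vertices outside $V_j$ have at least $|V_j|-rD_j$ common neighbours in $V_j$. If this number is a large constant, then by averaging some vertex satisfies the hypothesis of Lemma~\ref{lem:insert}. It joins two cliques that $R$ alone may not connect. The same vertex can instead be put into a loop at either clique, and this choice corrects divisibility.

For space, we show that \eqref{eq:nonsplit} leaves only the totals of the rows and of the full columns to be corrected. We let some vertices play the role of a vertex from another row. The degree condition translates into Hall's condition for the assignment of roles.

In Case II we cannot afford to lose a constant, but every $r$-clique leaves a column unused. This makes the cliques of $R$ connected unless $R$ resembles Catlin's graph. In that event the two units of surplus provide the two switches between $A$ and $B$.

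\section{Statement of the principal lemmas}

In Case I, an ordered $r$-clique of $R$ is \emph{admissible} if its columns form a pattern and appear in increasing order, the convention of \cite{DMM}. In Case II, let $Y$ be the union of the thick rows and let $p$ be their total weight. An ordered $r$-clique is then \emph{admissible} if it consists of $p$ clusters of $Y$, followed by one cluster from each thin row, with the thin rows in a fixed order.

In both cases every standard clique has an admissible ordering. Let $\mathcal A$ be the graph on the admissible cliques in which two are adjacent if they differ in one position.

\begin{lemma}[Covering lemma]\label{lem:cover}
Suppose that a tour visits every admissible clique, contains every vertex outside the clusters, has load at most $3\sqrt\eps m$ on each cluster, and has residue in $\Lambda$. Then $G$ has a Hamiltonian $(r-1)$-cycle.
\end{lemma}

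In Case I, fix $j_0$ with $|V_{j_0}|-rD_{j_0}\to\infty$. Put $i_0=j_0$ if $j_0$ is a column, and $i_0=r$ otherwise. Fix a pattern $P_0\ni i_0$. A \emph{bridge} is a pair of admissible cliques on $P_0$ that differ in exactly one column other than $i_0$, and possibly also in $i_0$.

\begin{lemma}[Connecting lemma, Case I]\label{lem:con1}
In Case I the following hold for every bounded set $Q$ of vertices.
\begin{enumerate}[label=(\alph*)]
\item The graph $\mathcal A$ becomes connected when the bridges are added as edges.
\item For each bridge $K,K'$, some $z\in V_{j_0}\setminus Q$ satisfies the hypothesis of Lemma~\ref{lem:insert} for $K$, $K'$, $i_0$, and $Q$.
\item If $k>r$ and $z\in V_k\setminus Q$, there is a link $K\,x\,z\,y\,K'$ avoiding $Q$ in which $K,K'$ are admissible, $x,y$ are $r$-cliques of $G$, and all four run through the columns $1,\dots,r$ in order.
\end{enumerate}
\end{lemma}

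\begin{lemma}[Connecting lemma, Case II]\label{lem:con2}
In Case II the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every thick row contains a cluster $Z$ adjacent to all clusters of some standard clique.
\item Either $\mathcal A$ is connected, or we are in the \emph{Catlin case}, defined as follows. We have $p=2$, and $R[Y]$ has two components $A$ and $B$. The graph $\mathcal A$ has two components, consisting of the cliques that meet $A$ and those that meet $B$. The cluster $Z$ in (a) can be chosen in either of $A$ and $B$.
\item In the Catlin case, let $\Pi$ be a set of $o(n)$ vertices containing the bad ones. There are two vertex-disjoint links between the components of $\mathcal A$, one in each direction. Each has at most $2r$ vertices, all outside $\Pi$ except possibly one distinguished vertex, its \emph{centre}. Each consists of $t$ rounds for some $t\le5$ and, not counting its centre, has exactly $t$ letters in each thin row.
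\end{enumerate}
\end{lemma}

\begin{definition}[Seats]
Let $z$ be a vertex and $b\in[s]$. A \emph{$b$-seat} with \emph{centre} $z$ is a loop at an admissible standard clique which contains $z$ and whose other vertices are good. We require that, for some integer $t$, it has exactly $p_at$ letters in each row $a$ when $z$ is counted in row $b$. A \emph{$0$-seat} is defined in the same way, with $z$ not counted at all. We call $t$ the \emph{size} of the seat.
\end{definition}

\begin{lemma}[Seating lemma]\label{lem:seat}
There is a set $\Pi$ of $o(n)$ vertices, containing the bad ones, for which the following holds. Let $U$ be a bounded set of vertices, with $|U|\le4r$ in Case II. In Case I with $k>r$, let $q_i=o(n)$ be a nonnegative integer for each full column $i$, where $\sum_iq_i=|V_k\setminus U|$ if $\alpha_k=0$. Then the vertices $v\notin U$ can be given nonempty lists $L(v)\subseteq\{0,\dots,s\}$ with these properties.
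\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For all but $o(n)$ vertices, the list consists of the vertex's own row.
\item\label{S2} In Case I, no list contains $0$. For each $J\subsetneq[s]$, the number of vertices with $L(v)\subseteq J$ is at most $p(J)N$ plus a bounded quantity.
\item\label{S3} In Case II, every set $J$ of thin rows satisfies
\[
|\{v\notin U:L(v)\subseteq J\}|+\sum_{c\in J}|(U\setminus\Pi)\cap W_c|\le|J|N.
\]
The element $0$ occurs only if all rows are thin, and only in the list $\{0,\dots,s\}$.
\item\label{S4} However a \emph{role} is chosen from each list, there are vertex-disjoint seats avoiding $U$, with total load at most $2\sqrt\eps m$ on each cluster, such that
\begin{itemize}
\item each is a $b$-seat, where $b$ is the role of its centre;
\item every $v\notin U$ that is not a centre is good and has its own row as its role;
\item every $v\notin U$ outside the clusters lies in a seat.
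\end{itemize}
In Case I these seats come from Lemma~\ref{lem:insert}. If $k>r$, exactly $q_i$ centres from $V_k$ stand in each full column $i$. All other centres stand in their own columns.
\end{enumerate}
\end{lemma}

We now deduce the two theorems. In both proofs we start with a tour $T_0$ of bounded length $|T_0|$ which visits all admissible cliques. We choose a set $U$ consisting of its vertices and possibly some further vertices from the clusters. Adding the seats of \ref{S4} to $T_0$ gives a tour $T$, whose residue we denote by $\beta$.

Let $n_a$ be the number of vertices with role $a$. In row $a$, let $u_a$ count the vertices of $U$ not in $T_0$, and let $c_a$ count the cluster letters of $T_0$. Let $t'$ be the total size of the seats. Every vertex not in $T$ lies in a cluster, so the sum of $\beta$ over row $a$ is
\begin{equation}\label{eq:residue}
\beta(W_a)=n_a+u_a-c_a-p_at',
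\end{equation}
and the sum of all entries of $\beta$ is $n-|T|$.

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Suppose we are in Case I. We first prepare to correct divisibility. To a bridge $K,K'$ whose clusters in column $i_0$ are $Z,Z'$, associate the vector
\[
g(K,K')=(5K'-e_{Z'})-(5K-e_Z).
\]
Let $H$ be the group generated by these vectors and the admissible cliques. We claim that $\Lambda^*\subseteq H$.

Call clusters $X,X'$ equivalent if $e_X-e_{X'}\in H$. Along an edge of $\mathcal A$, clusters in the same position are equivalent. The same holds along a bridge: $g(K,K')$ shows this for $Z,Z'$, and then $K-K'$ shows it for the other pair. By Lemma~\ref{lem:con1}(a), all clusters that can occur in a given position are equivalent. Hence all clusters of a column are equivalent.

If $l$ and $l+1$ are columns that are not full, then some pattern contains $l$ but not $l+1$, and replacing $l$ by $l+1$ preserves the position. So all clusters outside the full columns are equivalent. A vector of $\Lambda^*$ with parameter $t$ is therefore congruent modulo $H$ to $tK$, for any admissible $K$. This proves the claim. By \ref{R6}, there is a bounded $h$ such that every class of $\Lambda^*/\Lambda$ contains an integer combination of the generators of $H$ with coefficients in $[-h,h]$.

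Let $e=n-r\floor{n/r}$. If $e>0$, then $k>r$ and $|V_k|\ge e$. Take $e$ disjoint links from Lemma~\ref{lem:con1}(c). Using parts (a) and (b) of that lemma, extend them to a tour of bounded length that visits all admissible cliques. Add $h$ copies of the loop $K$ for each admissible $K$.

For each bridge $K,K'$, choose $2h$ further vertices by Lemma~\ref{lem:con1}(b). Equip each with a loop at $K$ and a loop at $K'$, disjoint from everything chosen before. Add the loop at $K$ for $h$ of these vertices and the loop at $K'$ for the other $h$. Call the resulting tour $T_0$. Let $U$ consist of its vertices and those of the unused loops.

If $k>r$, then for each full column $i$ let $q_i$ be $\floor{n/r}-|V_i|$ minus the number of vertices of $V_k$ that stand in column $i$ in $T_0$. This last number is zero unless $j_0=k$, $\alpha_k=0$, and $i=r$. In that event $\floor{n/r}-|V_r|\ge(|V_k|-e)/r\to\infty$. So $q_i\ge0$, and these numbers satisfy the hypotheses of Lemma~\ref{lem:seat}.

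Apply that lemma, and put $t=(n-|T_0|)/r$, an integer. The numbers $p_at+c_a-u_a$ sum to $n-|U|$, and each differs from $p_an/r$ by a bounded amount. Since $n/r-N\to\infty$, \ref{S2} and Hall's theorem give a choice of roles with $n_a=p_at+c_a-u_a$ for every $a$. By \eqref{eq:residue}, we have $\beta(W_a)=p_a(t-t')$.

Apart from $e$ vertices of $V_k$, the tour $T$ consists of $(|T|-e)/r$ rounds, each with one position in each full column $i$. Exactly $\floor{n/r}-|V_i|$ of these positions hold vertices from outside $V_i$. So the sum of $\beta$ over column $i$ is $\floor{n/r}-(|T|-e)/r=t-t'$. Thus $\beta\in\Lambda^*$.

Adding or deleting a loop $K$ changes the load by $\pm K$. Moving one of the $2h$ vertices of a bridge to its other loop changes the load by $\pm g(K,K')$. By the choice of $h$, these operations bring the residue into $\Lambda$. Lemma~\ref{lem:cover} now gives a contradiction.
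\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose we are in Case II, and take $\Pi$ from Lemma~\ref{lem:seat}. Form a tour $T_0$ of bounded length visiting all admissible cliques, using links $KK'$ along edges of $\mathcal A$. In the Catlin case also use the two links of Lemma~\ref{lem:con2}(c), once each. Apply Lemma~\ref{lem:seat} with $U$ the set of vertices of $T_0$. We first arrange that $\beta\in\Lambda^*$.

Suppose that all rows are thin, so $U=\emptyset$. By \ref{S3} and Hall's theorem, we can choose roles with $n_c\le N$ for all $c\in[r]$. A vertex with role $0$ can take any role, and $n\ge rN$, so we can make every $n_c$ equal to $N$. Then $\beta\in\Lambda^*$ by \eqref{eq:residue}.

Suppose instead that there is a thick row. By \ref{S3} and Hall's theorem, choose roles with $n_c+|(U\setminus\Pi)\cap W_c|\le N$ for every thin row $c$. Put $t=N-|T|/r$ and $\xi_a=\beta(W_a)-p_at$. Not counting centres, $T_0$ has $|T_0|/r$ letters in each thin row. Hence \eqref{eq:residue} and \ref{S1} give
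\[
\xi_c\le0\ \text{ for thin }c,\qquad \xi_a=o(n)\ \text{ for all }a,\qquad \sum_a\xi_a=n-rN.
\]
For a thick row $a$, take $Z$ in row $a$ and a standard clique $K$ as in Lemma~\ref{lem:con2}(a). Compared with two standard cliques, the loop $KZK$ has one extra letter in row $a$. Let $K'$ arise from $K$ by replacing a cluster of row $b\neq a$ with $Z$. Compared with three standard cliques, the loop $KK'K$ has one extra letter in row $a$ and one fewer in row $b$. So adding $n-rN$ loops of the first kind and $o(n)$ loops of the second kind gives $\beta\in\Lambda^*$.

In the Catlin case, moving one loop of the first kind between $A$ and $B$ changes $\beta(A)$ by $5$. Such a loop exists since $n-rN\ge2$, so we may assume that $\beta(A)$ is even. Then $\beta(B)$ is even too.

Let $H\supseteq\Lambda$ be the group generated by the admissible cliques. By Lemma~\ref{lem:con2}(b), we have $e_X-e_{X'}\in H$ whenever $X,X'$ lie in the same thin row. This also holds when both lie in $Y$, provided in the Catlin case that they lie in the same component. Consequently $\beta\in H$.

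Any admissible clique can be completed to a vector of $\Lambda^*$ by adding cliques $K'$ as above with $a$ and $b$ thick, and these cliques are admissible. By \ref{R6}, a positive multiple of that vector lies in $\Lambda$. So the negative of an admissible clique, and hence every element of $H$, is congruent modulo $\Lambda$ to a sum of admissible cliques. As $\Lambda^*/\Lambda$ is finite, a bounded number of summands suffices for $\beta$. Adding them as loops brings the residue into $\Lambda$, and Lemma~\ref{lem:cover} gives a contradiction.
\end{proof}

\section{Proof of the Connecting Lemmas (Lemmas~\ref{lem:con1} and~\ref{lem:con2})}

\begin{proof}[Proof of Lemma~\ref{lem:con1}]
(a) Any pattern can be turned into $P_0$ by repeatedly replacing a non-full column $l$ with an unused column $l\pm1$. Each such step preserves the order and is realized by changing one cluster. So every admissible clique is joined in $\mathcal A$ to one on $P_0$.

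Given two admissible cliques on $P_0$, delete their clusters in column $i_0$ and join the results by Fact~\ref{fact:change}. Extend each clique of the sequence into column $i_0$. Consecutive extensions form bridges, and two extensions of the same clique are equal or adjacent in $\mathcal A$.

(b) The number of members of $\cF(K,K',i_0)$ avoiding $Q$ is at least a positive constant times $n^r$. Each has at least $|V_{j_0}|-rD_{j_0}-|Q|\to\infty$ common neighbours in $V_{j_0}\setminus Q$. The claim follows by averaging.

(c) Starting from $z$, choose the vertices of $x$ backwards and then those of $y$ forwards, so that $x\,z\,y$ is an $(r-1)$-path avoiding $Q$. Each new vertex must be adjacent to at most $r-1$ earlier ones, none in its own part. So there are $\Omega(n^{2r})$ outcomes. By \ref{R1}, all but $O(d)n^r$ of the $r$-cliques on the columns $[r]$ are typical for some admissible clique. Hence in some outcome both $x$ and $y$ are typical.
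\end{proof}

In Case II we also need to use edges inside a thin row, even when they form only a matching.

\begin{fact}\label{fact:edges}
In Case II, let $v_1w_1$ and $v_2w_2$ be disjoint edges on good vertices of a thin row $c$, with $w_1,w_2\in V_i$ and $v_1,v_2\in V_j$. For every $b\in\{0,\dots,s\}\setminus\{c\}$ there is a $b$-seat with centre $v_1$ that uses no vertices besides these four.
\end{fact}

\begin{proof}
For $b=0$, take an admissible standard clique $K$ which avoids column $i$ and whose cluster $Z$ in row $c$ lies in column $j$. In $KKK$, replace the middle $Z$ by $v_1w_1$.

For $b\ne0$, choose $K$ so that $Z$ lies in column $j$ and a cluster $X$ of row $b$ lies in column $i$. Let $X^*$ be a cluster in row $b$ and column $j$ adjacent to the clusters of $K-X$ in row $b$. In $KKKKK$ the letters $X$ and $Z$ alternate, and two of them are close only if they are successive. Replace the letters $Z,X,Z,X,Z$ running from the second $Z$ to the fourth by $v_1,w_1,X^*,w_2,v_2$.

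In both constructions, the only close pairs of vertices are the given edges. A cluster close to one of these good vertices lies in another row and another column. So both sequences are words, and their row counts are as required.
\end{proof}

Part (a) of Lemma~\ref{lem:con2} is the analogue of a lemma of Keevash and Mycroft \cite{KM2}, and the Catlin case corresponds to their pair-complete rows.

\begin{proof}[Proof of Lemma~\ref{lem:con2}]
Call a set of clusters \emph{large} in a column if it has measure at least $1/r-O(d)$ there. By \ref{R3}, an independent set of $R$ that is large in every column has measure $1/r\pm O(d)$ in each. By \ref{R2} it lies in a single row. So \ref{R4} with $t=1$ shows that
\begin{equation}\label{eq:noindep}
\text{$Y$ contains no independent set of clusters that is large in every column.}
\end{equation}

(a) It suffices to find a $(p_a+1)$-clique in the thick row $a$, since $k>r$ and cliques of the other rows can be added on unused columns. Suppose there is none.

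The non-neighbourhoods of the members of any $p_a$-clique in row $a$ then cover the block of row $a$ in any unused column. By \ref{R2} and \ref{R3}, they are large there and their pairwise intersections have measure at most some $\eta=O(d)$. Every cluster or edge of row $a$ that avoids a given column extends to such a clique avoiding that column. So the non-neighbourhood of each cluster of row $a$ is large in every other column. Also, two clusters of row $a$ are non-adjacent whenever their common non-neighbours in a third column have measure more than $\eta$.

Take a $(p_a-1)$-clique in row $a$ avoiding columns $1$ and $2$. Let $I_1,I_2$ be its common neighbourhoods in these columns within row $a$. They are large, and no edge joins them. For $l\ge3$, let $I_l$ consist of the clusters in column $l$ whose non-neighbours in $I_1$ have measure more than $\eta$. These lie in row $a$, and counting non-edges from $I_1$ shows that $I_l$ is large.

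Common non-neighbours in $I_1$ rule out edges between $I_l$ and $I_2$. Common non-neighbours in $I_2$ then rule out all other edges in $\bigcup_lI_l$. This contradicts \eqref{eq:noindep}.

(b) Every admissible clique leaves a column unused. By \ref{R2}, a cluster in a thin position can be replaced by any cluster of its row in its own column or an unused one. Thus the thin positions can be rearranged arbitrarily while the first $p$ positions stay fixed, and any column they occupy can be vacated. This settles $p=0$. For $p\ge2$ it reduces the problem to connecting the ordered $p$-cliques of $R[Y]$ by changes in one position.

Inside a $(p+1)$-clique, three such changes transpose any two positions. So we may ignore the order within any component that contains the $p$-subsets of a $(p+1)$-clique. By (a), $R[Y]$ has a $(p+1)$-clique.

Colour the unordered $p$-cliques of $R[Y]$ by their components, and give each $(p-1)$-clique the colour of its extensions. If there is only one colour, then $\mathcal A$ is connected. Suppose there are several. Every colour appears on a $(p-1)$-clique with columns $[p-1]$, since missing columns can be brought in one at a time. By Fact~\ref{fact:change}, some $(p-2)$-clique $S$ is \emph{mixed}, meaning that it lies in $(p-1)$-cliques of different colours.

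Let $S$ be any mixed clique. Call a column \emph{free} if $S$ avoids it; at least three columns are free. Consider the graph induced on the common neighbours of $S$ in $Y$. In this graph every neighbourhood is large in each other free column, so every component is large in every free column. The colour of $S+X$ depends only on the component of $X$.

By \ref{R3} there are therefore exactly two components $A$ and $B$, with different colours and with measure $1/r\pm O(d)$ in each free column. Moreover, in the other free columns, a cluster of $A$ has non-neighbours of measure only $O(d)$ outside $B$, and vice versa. In particular, both components contain triangles on any three free columns. If $p=2$, then $S=\emptyset$ and we are in the Catlin case.

Assume that $p\ge3$, and let $X\in S$. Let $I(S,X)$ consist of the clusters of $Y$ in free columns that
\begin{itemize}
\item are adjacent to all of $S-X$ but not to $X$, and
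\item miss less than measure $1/(10r)$ of $A\cup B$ in each other free column.
\end{itemize}
The common neighbours of $S-X$ in $Y$ have measure at least $3/r-O(d)$ in each free column. Those outside $A\cup B$ form a large set, and by averaging only measure $O(d)$ of them fail the second condition. So $I(S,X)$ is large in every free column.

Let $Z\in I(S,X)$. The neighbourhood of $Z$ contains an edge $E$ of $A$, and $S-X+Z+E$ has the same colour as $S+E$. The same holds for $B$. Thus $S-X+Z$ is mixed.

Next, $I(S,X)$ is independent. Indeed, suppose $Z,Z'\in I(S,X)$ are adjacent. In a third free column choose $A_1\in A$ adjacent to both. Choose $A_2\in A$ adjacent to $A_1$ and $Z$. The sequence
\[
S+A_1+A_2,\qquad S-X+Z+A_1+A_2,\qquad S-X+Z+Z'+A_1
\]
shows that $S-X+Z+Z'$ has the colour of $A$. By symmetry it also has the colour of $B$, which is impossible.

Fix a mixed clique $S$, a marked member $X$, and a free column $g$. A \emph{move} replaces some $X_1\in S$ by a cluster of $I(S,X_1)$ in a free column other than $g$. If $X_1=X$, the mark passes to the new cluster. Let $(S',X')$ be the result. In column $g$, both $I(S,X)$ and $I(S',X')$ consist of non-neighbours of $X'$; when the mark moves, this uses the independence of $I(S,X)$. By \ref{R3}, the two sets differ in measure $O(d)$ in column $g$.

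For any distinct columns $l,l'\ne g$, at most two moves make $g,l,l'$ all free. We obtain independent sets $I^{ll'}\subseteq Y$, each large in columns $g,l,l'$, whose common intersection $I_g$ in column $g$ is large. Fix a cluster of $I_g$. In column $l$, all the sets $I^{ll'}$ lie in its non-neighbourhood, so their intersection $I_l$ there is large. Now $\bigcup_lI_l$ is independent, contrary to \eqref{eq:noindep}.

(c) For each column $j$ choose admissible cliques $K_j$ and $K_j'$ meeting $A$ and $B$ respectively. We take them to have the same column in each position, the first being $j$, and the same thin clusters. Put $\cF_j=\cF(K_j,K_j',j)$.

Choose integers $0\le g_j\le|V_j|-rD_j$ with sum $2$. For each $x\in\cF_j$, select exactly $g_j$ common neighbours $z\in V_j$, and give each such pair $(x,z)$ weight $1/|\cF_j|$. The total weight is $2$, and each $z$ carries weight at most $1$. The pairs in which $x$ meets a given set of $o(n)$ vertices have weight $o(1)$. Call $z$ \emph{heavy} if it carries weight at least $1/(10r)$. Enlarge $\Pi$ to contain two heavy vertices, or all of them if there are fewer than two.

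We build the links in turn, and describe the direction from $A$ to $B$; the other is symmetric. Let $Q$ consist of $\Pi$ and the vertices already used. If $\Pi$ contains an unused heavy vertex, apply Lemma~\ref{lem:insert} with it as the centre.

Otherwise there is at most one heavy vertex. The pairs in which $x$ avoids $Q$ and $z$ is neither heavy nor used then have weight at least $2-1-\frac{2r}{10r}-o(1)>\frac12$. If weight $\frac14$ of these pairs has $z\in Q$, then some such $z$ is in at least $|\cF_j|/(4|Q|)>rn^{r-1}$ of them, and Lemma~\ref{lem:insert} applies again. So assume that weight $\frac14$ has $z\notin Q$. These vertices $z$ are good.

Suppose that one such pair $(x,z)$ has $z\in Y$. Let $v,v'$ be the vertices of $x$ in the second clusters of $K_j,K_j'$. In $K_jK_jK_j'K_j'$, put $v$ in position $2$ of round $2$, and put $z,v'$ in positions $1,2$ of round $3$. This is a link as required, with centre $z$.

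Otherwise, for some column $j$ and thin row $c$, the pairs with $z\in V_j\cap W_c$ have weight at least $1/(8r)$. Each gives an edge from $z$ to the vertex of $x$ in row $c$, and all these edges join the same two columns. The pairs whose edge meets a given edge have weight at most $1/(10r)+o(1)$, so two of the edges are disjoint.

Use the second construction of Fact~\ref{fact:edges}, with $X$ in the first position. Successive letters of $Y$ now occur in position $2$ of round $2$ and position $2$ of round $3$, and these are not close. So we may take the clusters of $Y$ from $A$ in the first two rounds and from $B$ in the last three. This gives the required link, with centre $v_1$.
\end{proof}

\section{Proof of the Seating Lemma (Lemma~\ref{lem:seat})}

A \emph{placement} is a pair $(j,i)$, indicating that a vertex of $V_j$ is to stand in column $i$. We allow $j=i$ for every column $i$. In Case I with $k>r$, we also allow $j=k$ with $i$ full. For each placement fix a pattern $P\ni i$, taking $P=[r]$ when $j\ne i$. Thus $j\notin P\setminus\{i\}$.

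A \emph{$b$-face} is an $(r-1)$-clique of good vertices, or of clusters, on the columns $P\setminus\{i\}$, with $p_b-1$ members in row $b$ and $p_a$ members in each other row $a$. Extend each face $F$ of $R$ to a standard clique $K(F)$ on $P$, ordered admissibly. A face of $G$ is \emph{typical} if it lies in the clusters of some face $F$ of $R$ and is $K(F)$-typical. By \ref{R1}, only $O(d)n^{r-1}$ faces of $G$ are not typical, however the extensions are chosen.

For $J\subsetneq[s]$, assign $p_a$ columns of $P\setminus\{i\}$ to each $a\in J$, using no column twice. A \emph{$J$-clique} is a clique of $p(J)$ good vertices, one in each assigned column and in the corresponding row. Greedy choice gives $\Omega(n^{p(J)})$ of them. Let $\cF=\cF_{j,i,J}$ consist of those that lie in at most $\sqrt d\,n^{r-1-p(J)}$ non-typical faces. This excludes $O(\sqrt d)n^{p(J)}$ of them. For $J=\emptyset$ we have $\cF=\{\emptyset\}$.

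In Case II, when all rows are thin, we also allow $J=[s]$. We then assign distinct columns other than $j$ to the rows, and let $\cF$ consist of the corresponding $r$-cliques that are typical for some standard clique. In all cases $|\cF|=\Omega(n^{p(J)})$, so a set of $o(n)$ vertices meets $o(|\cF|)$ members.

\begin{claim}\label{clm:seat}
There is a bounded $C_0$ with the following property. Let $Q$ be a set of $o(n)$ vertices. Suppose that the neighbourhood of $z\in V_j$ contains at least $C_0|\cF|/n$ members of $\cF$ avoiding $Q$. If $J\ne[s]$, then for some $b\in[s]\setminus J$, Lemma~\ref{lem:insert} gives a $b$-seat with centre $z$ standing in column $i$. If $J=[s]$, then there is a $b$-seat with centre $z$ for every $b\in\{0,\dots,s\}$. The other vertices of these seats avoid $Q$.
\end{claim}

\begin{proof}
Let $J\ne[s]$. We extend a $J$-clique in the neighbourhood of $z$ to a face in that neighbourhood. First add $p_a-1$ vertices from each row $a\notin J$. Each must be adjacent to $z$ and to at most $p_a-2$ earlier vertices of its row, while vertices of other rows exclude only $o(n)$ choices. So there are $\Omega(n)$ choices each time.

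Now $s-|J|$ rows lack one vertex each, and $s-|J|-1$ columns remain. For each remaining column $l$ in turn, at least two rows are incomplete. In one of them $z$ has at most $|V_l|/(2r)$ non-neighbours in column $l$, and we can complete that row in at least $(\frac1{2r}-o(1))|V_l|$ ways.

Thus each given member of $\cF$ extends to $\Omega(n^{r-1-p(J)})$ faces, each a $b$-face with $b\notin J$. Most are typical and avoid $Q$. This gives $\Omega(C_0n^{r-2})$ such faces in total. Since $R$ is bounded, for large $C_0$ more than $rn^{r-2}$ of them belong to the same face $F$ of $R$. Apply Lemma~\ref{lem:insert} with $K=K'=K(F)$.

If $J=[s]$, then more than $rn^{r-1}$ of the given cliques are typical for the same $K$. The deletion argument of Lemma~\ref{lem:insert} gives two of them, $x$ and $y$, for which $xy$ is an $(r-1)$-path. Then $K\,x\,z\,y\,K$ is a $0$-seat. For $b\ne0$, drop the vertex in row $b$ from each clique and apply Lemma~\ref{lem:insert}.
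\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seat}]
Initially each good vertex has its own row in its list, and the lists of bad vertices are empty. Whenever we provide a vertex with a $b$-seat, we add $b$ to its list. If $\alpha_k=0$, a vertex $z\in V_k$ temporarily has a separate list $L_i(z)$ for each placement $(k,i)$.

\medskip\noindent\textbf{The set $\Pi$.}
A \emph{task} is a triple $(j,i,J)$ with $J\ne\emptyset$, where $(j,i)$ is a placement with $j=i$ or $\alpha_j=0$. In Case I, $J$ is any proper subset of $[s]$. In Case II, it is any set of thin rows. There are $O(1)$ tasks.

For a given task, let $V^*$ be obtained from $V_j$ by deleting the good vertices in rows outside $J$, and put
\[
\tau=|V^*|-p(J)D_j.
\]
Then $\tau=o(n)$, and every member of $\cF$ has at least $\tau$ common neighbours in $V^*$. Our aim is to give $\tau$ vertices of $V^*$ a list element outside $J$. We discard tasks with $\tau\le0$.

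Let $\kappa>0$ be small in terms of $r$ and $k$. A vertex of $V^*$ is \emph{heavy} for the task if its neighbourhood contains at least $\kappa|\cF|$ members of $\cF$, and \emph{light} otherwise. Select $\tau$ heavy vertices, or all of them if there are fewer. Let $\tau'$ be $\tau$ minus the number selected. Every member of $\cF$ has at least $\tau'$ light common neighbours. Let $\Pi$ consist of the bad vertices and the vertices selected for all tasks.

\medskip\noindent\textbf{Light vertices.}
Now let $U$ be given. At any stage, a vertex is \emph{reserved} if it lies in $U$ or is a non-centre vertex of a seat already provided. Let $Q$ consist of $\Pi$, the reserved vertices, and the centres so far. We always have $|Q|=o(n)$. New centres will not be reserved, and the other vertices of new seats will avoid $Q$. So seats with different centres are disjoint, and no vertex of $\Pi\setminus U$ is ever reserved.

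In Case I, skip the tasks with $\tau'<\max\{2C_0,|U|\}$. Treat the remaining tasks with $\tau'\ge1$ in increasing order of $\tau'$. For each, we successively give $\tau'$ light vertices a list element outside $J$.

Each step reserves $O(1)$ vertices. By the ordering, only $O(\tau')$ vertices are reserved or already treated for the current task. For each $x\in\cF$ avoiding $Q$, form pairs $(x,z)$ with exactly $\tau'$ of its light common neighbours $z$. Delete the pairs in which $z$ is reserved or already treated for this task. The number of pairs left is at least
\[
(1-o(1))\tau'|\cF|-O(\tau')\kappa|\cF|\ge\tau'|\cF|/2.
\]
If $\tau'\ge2C_0$, then some $z$ is in at least $C_0|\cF|/n$ pairs, and we apply Claim~\ref{clm:seat}. The claim also applies if half of the pairs have $z\in Q$, because $|Q|=o(n)$.

In the remaining situation we are in Case II, and at least $\tau'|\cF|/4$ pairs have $z\notin Q$. Such a vertex $z$ is good, so it lies in a thin row of $J$. For some $c\in J$, at least $\tau'|\cF|/(4r)$ pairs have $z$ in row $c$. Each gives an edge from $z$ to the vertex of $x$ in row $c$. These edges avoid $Q$ and all join the same two columns.

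At most $\kappa|\cF|+o(\tau'|\cF|)$ pairs give an edge meeting a given edge, so two of the edges are disjoint. Fact~\ref{fact:edges} provides one of their light ends with all roles other than $c$; we use role $0$ only if all rows are thin. The new list contains a thick row or $0$, so it has an element outside $J$.

\medskip\noindent\textbf{Heavy and bad vertices.}
Next apply Claim~\ref{clm:seat} to each selected heavy vertex outside $U$, for each task that selected it. This is possible since its neighbourhood contains $(\kappa-o(1))|\cF|$ members avoiding $Q$. Apply the claim with $J=\emptyset$ to each bad vertex outside $U$, for its own column, or for every full column if it lies in no column. All lists are now nonempty.

In Case II, a vertex of $V_j$ counted on the left of \ref{S3} lies in $V^*$ for the task $(j,j,J)$. It is neither a selected heavy vertex nor a treated light vertex. So there are at most $|V^*|-\tau=|J|D_j$ such vertices, and summing over $j$ proves \ref{S3}. In Case I, the same count shows for each task that at most $p(J)D_j$ vertices of $V_j$, plus a bounded number, have their list inside $J$.

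\medskip\noindent\textbf{Filling the full columns.}
Suppose we are in Case I with $k>r$. If $\alpha_k=0$, group the vertices $z\in V_k\setminus U$ according to $(L_1(z),\dots,L_r(z))$. Split $V_k\setminus U$ into sets of orders $q_1,\dots,q_r$ so that every group is split in these proportions, up to an error of $O(1)$. A vertex in the $i$-th set keeps the list $L_i(z)$ and its seats in column $i$. The bound just proved holds for each $i$, so it holds for this mixture.

If $\alpha_k>0$, consider each full column $i$ in turn. By Claim~\ref{clm:seat} with $J=\emptyset$, we may provide any $o(n)$ vertices of $V_k\setminus Q$ with disjoint seats in which they stand in column $i$. Do so provisionally for $sq_i$ vertices from each row. For each row $a$ there is a row $f(a)$ such that at least $q_i$ of these vertices in row $a$ have an $f(a)$-seat.

Choose a cycle of the map $f$, possibly a fixed point. Keep $q_i$ such vertices in total, spread as evenly as possible over the rows of the cycle, and discard the other provisional seats. A kept vertex from row $a$ has its list $\{a\}$ replaced by $\{f(a)\}$. As $f$ permutes the cycle, the number of vertices with any given list changes by $O(1)$.

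Summing over $j$ now gives \ref{S2}, and \ref{S1} is clear.

\medskip\noindent\textbf{Choosing the seats.}
Let roles be given. Use the appropriate seat for every vertex that is bad, is assigned to another column, or has a role other than its own row. These seats have $o(n)$ letters.

There remain at most $\eps n$ vertices outside $U$, the clusters, and these seats. They are good, and we seat them one at a time in their own rows and columns. Call a cluster \emph{busy} if its current load exceeds $\sqrt\eps m$. We use $O(\eps n)$ letters in all, so busy clusters contain $O(\sqrt\eps)n$ vertices. Before each step, choose the extensions $K(F)$ afresh so that the added cluster is never busy.

The neighbourhood of a good vertex in row $a$ contains $\Omega(n^{r-1})$ $a$-faces, by greedy choice. Most are typical and avoid $U$, the vertices already used, and the busy clusters. So Lemma~\ref{lem:insert} gives an $a$-seat that puts no load on a busy cluster. The final load on every cluster is at most $\sqrt\eps m+5r$, which proves \ref{S4}.
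\end{proof}

\section{The regularity lemma and fractional tilings}\label{sec:reg}

Finding fractional tilings by linear programming duality and a greedy choice is familiar in this setting; see \cite{KM1,LM,MSk}. We need a version that tolerates small changes in the weights.

\begin{lemma}\label{lem:frac}
Suppose that a graph on a family of clusters satisfies \ref{R2}--\ref{R4}. Then every balanced vector $\beta$ with entries in $[1-d,1+d]$ is a nonnegative combination of standard cliques.
\end{lemma}

\begin{proof}
Let $\beta$ sum to $p_a\lambda$ on row $a$, and to $p_a\lambda\mu_{a,i}$ on its block in column $i$. Then $\mu_{a,i}=\alpha_i+O(d)$. A \emph{scheme} is a bijection $\pi$ from the $r$ pairs $(a,t)$ with $t\in[p_a]$ onto a pattern.

Consider the nonnegative matrices indexed by these pairs and by the columns, in which the entries of each pair sum to $1$, and the entries of each column sum to at most $1$, with equality for full columns. By the integrality of the bipartite matching polytope, they form the convex hull of the schemes. The matrix with entries $\alpha_i$ lies in its relative interior. The nearby matrix with entries $\mu_{a,i}$ satisfies the same equations, since $\beta$ is balanced. So there is a random scheme with $\mathbb P(\pi(a,t)=i)=\mu_{a,i}$ in which every scheme has probability at least some $c_0=\Omega(1)$.

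If the lemma fails, Farkas' lemma gives weights $w$ on the clusters with $w\cdot\beta>0$ and $w(K)\le0$ for all standard $K$. Write $w=\bar w+u$, where $\bar w$ is constant on blocks and $u$ has $\beta$-weighted mean zero on each block. A clique using the blocks prescribed by the random scheme has expected $\bar w$-weight $w\cdot\beta/\lambda>0$. By \ref{R2}, we reach a contradiction once we prove the following for each row $a$:
\begin{quote}
one can choose, for each scheme $\pi$, a $p_a$-clique in row $a$ on the columns $\pi(a,1),\dots,\pi(a,p_a)$ so that its expected $u$-weight is nonnegative.
\end{quote}

Fix $a$ and write $q=p_a$. Give each block the probability measure proportional to $\beta$. Let $f_i$ be the nonincreasing rearrangement on $[0,1]$ of $u$ on the block in column $i$. We may assume that $u$ is not identically zero on the row, and scale so that $\max_i\|f_i\|_1=1$.

By \ref{R3} there is $\eta=O(d)$ such that, for $t\le q$, any $t-1$ clusters exclude less than $(t-1)/q+\eta$ of a block in another column. Put $h_i(t)=f_i((t-1)/q+\eta)$. Choosing greedily, we can give the $t$-th cluster weight at least $h_i(t)$, where $i=\pi(a,t)$. Call the sum of these bounds the \emph{guarantee} of $\pi$. Since $f_i\le h_i(t)$ on an interval of length $1/(2q)$, we have $h_i(t)\ge-2q$.

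If some cluster has weight at least $2q^2/c_0$, start with it in one suitable scheme. The expected weight is then nonnegative. So assume that $u\le2q^2/c_0$.

Let $g_i$ be the step function equal to $h_i(t)$ on $((t-1)/q,t/q]$. Then $g_i\ge f_i$ outside a set of measure $q\eta$, on which $f_i-g_i=O(1)$. Since $\int f_i=0$, the expected guarantee is
\[
\sum_i\mu_{a,i}\,q\int(g_i-f_i)\ \ge\ c_0\sum_i\|g_i-f_i\|_1-O(d).
\]
We may therefore assume that $\|g_i-f_i\|_1=O(d)$ for all $i$. It now suffices to beat the guarantee of one scheme by $\Omega(1)$.

A column with $\|f_i\|_1=1$ has $h_i(1)-h_i(q)\ge\frac12$, so in particular $q\ge2$. Put $\Delta_i(t)=h_i(t)-h_i(t+1)$. Let $t\in[q-1]$ be least such that $\Delta:=\max_i\Delta_i(t)\ge10^{t-q}$. This exists because these thresholds sum to less than $\frac12$. By minimality, $h_i(1)-h_i(t)\le\Delta/9$ for all $i$.

Suppose that compatible columns $i,j$ have $\Delta_j(t)-\Delta_i(t)\ge\Delta/4$. In a scheme with $\pi(a,t)=i$ and $\pi(a,t+1)=j$, treating column $j$ before column $i$ gains $\Delta/4$, and we are done. Any two columns are compatible with each other or with a common third column. So we may assume that $\Delta_i(t)\ge\Delta/2$ for every $i$.

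Let $S$ consist, in each column $i$, of the clusters of row $a$ with weight at least $h_i(t)-\Delta/9$. As $\|g_i-f_i\|_1=O(d)$, this set has measure $t/r\pm O(d)$ in each column. Take $X\in S$ and $j$ from \ref{R4}, and let $i$ be the column of $X$.

In a scheme with $\pi(a,1)=i$ and $\pi(a,t+1)=j$, start with $X$. This loses at most $2\Delta/9$. The first $t$ clusters then exclude measure at most $t/r-\rho/2+O(d)$ of $S$ in column $j$, so the next cluster can be chosen in $S$. This gains at least $\Delta/2-\Delta/9$. The net gain is at least $\Delta/6=\Omega(1)$.
\end{proof}

We use the regularity lemma in the following form. It follows from the usual one by discarding the clusters that lie in many irregular pairs.

\begin{lemma}[Szemer\'edi \cite{Sz}]
For all $\eps_0>0$ and $t$ there is $M$ such that the following holds for every sufficiently large graph whose vertices are partitioned into at most $t$ classes. There are between $1/\eps_0$ and $M$ disjoint sets of equal order, each inside a class, which cover all but an $\eps_0$ proportion of the vertices. Each set forms an $\eps_0$-regular pair with all but an $\eps_0$ proportion of the others.
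\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Apply the regularity lemma with $\eps_0=\eps^4$ to the good vertices, classified by row and column. Join two clusters if they form an $\eps_0$-regular pair of density at least $2d$. Then
\begin{equation}\label{eq:sparse}
\parbox{0.85\textwidth}{each cluster has density $O(d)$ to all its non-neighbours, apart from a set of measure $O(\eps)$ in each column.}
\end{equation}
Together with the degree condition, this gives \ref{R1} and \ref{R3}. Clusters in different rows and compatible columns have density $1-o(1)$, which gives \ref{R2}.

For \ref{R4}, apply \eqref{eq:nonsplit} to $\bigcup S$. There are $X\in S$ and a compatible column $j$ such that the vertices of $X$ have on average at least $\rho|V_j|$ non-neighbours in $V_j\setminus\bigcup S$. They therefore have on average at most $(1/r-\rho)|V_j|$ non-neighbours in $V_j\cap\bigcup S$. Now \ref{R4} follows from \eqref{eq:sparse}.

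Consider the vector that is constant on blocks and sums to $p_a\alpha_in/(rm)$ on the block in row $a$ and column $i$. It is balanced, with entries $1+O(\eps_0)$. By Lemma~\ref{lem:frac} and scaling, there are weights $x_K\ge0$ on the standard cliques whose sum at each cluster lies between $1-O(\eps_0)$ and $1$. By Carath\'eodory's theorem, we may assume that there are no more positive weights than clusters.

Split each cluster into $q=\lceil\eps^{-2}\rceil$ equal pieces, discarding fewer than $q$ vertices. Form $\floor{qx_K}$ disjoint copies of each $K$ from the pieces, and discard the $O(\eps^2)$ proportion of pieces left over. Adjacent clusters give $O(\eps^2)$-regular pairs of pieces. From each piece delete the vertices adjacent to less than a $3d/2$ proportion of another piece in its clique, and then delete further vertices to equalize the orders. This removes an $O(\eps^2)$ proportion.

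Let the resulting pieces be the clusters, with inherited adjacency. Then \ref{R5} holds. Property \eqref{eq:sparse} persists, so \ref{R1}--\ref{R4} hold as before. Finally, there is again a balanced vector with entries $1+O(\eps)$, and Lemma~\ref{lem:frac} applies to all balanced vectors near it. So the standard cliques span the space of balanced vectors, which gives \ref{R6}.
\end{proof}

\section{Proof of the Covering Lemma (Lemma~\ref{lem:cover})}

We need the blow-up lemma with restrictions on a few images.

\begin{lemma}[Blow-up lemma \cite{KSS1,KSS2}]\label{lem:blowup}
Let $1/\ell\ll\eps'\ll d',c,1/r$, and let $X_1,\dots,X_r$ be pairwise $(d',\eps')$-super-regular sets of order $\ell$. Let $F$ be an $r$-partite graph with parts of order $\ell$ and maximum degree at most $2r$. Then $F$ has an embedding that maps its $i$-th part onto $X_i$ for each $i$. Moreover, the images of any $2r$ vertices may be restricted to prescribed subsets of order at least $c\ell$ of the corresponding sets $X_i$.
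\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $\beta$ be the residue, and put $\ell=\floor{(1-\eps^{1/4})m}$. By \ref{R5} we have $\one\in\Lambda$. Hence $\beta'=\beta-(\ell+2)\one$ lies in $\Lambda$, and its entries are $(1\pm d/2)\eps^{1/4}m$.

We claim that $\beta'=\sum_Kx_KK$ with integers $x_K\ge4$, where $K$ runs over the standard cliques. For a large bounded integer $h$, apply Lemma~\ref{lem:frac} to a rescaling of $\beta'-h\sum_KK$, scale back, and round the coefficients down. The error lies in $\Lambda$, and its entries are bounded independently of $h$ and $n$. So it is an integer combination of standard cliques whose coefficients are also bounded independently of $h$ and $n$. Taking $h$ large proves the claim.

Add $x_K$ consecutive copies of the loop $K$ to the tour, for each standard $K$. For each clique $K$ of the tiling in \ref{R5}, choose two disjoint $K$-typical $r$-cliques $y,y'$ on unused vertices. Insert $yy'$ in the middle of four consecutive copies of $K$, and cut the sequence between $y$ and $y'$. We obtain linear words with total load exactly $m-\ell\le2\eps^{1/4}m$ on each cluster.

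Replace the cluster letters by distinct new vertices, one at a time. For each remaining cluster letter, keep as candidates the vertices of that cluster adjacent to all vertices close to it. Initially there are at least $(d/2)^rm$ candidates. We ensure that each replacement retains at least a $d/2$ proportion of the candidates of every close letter, so all candidate sets keep at least $(d/2)^{3r}m$ vertices. By regularity this forbids at most $2r\eps m$ choices at each step, and at most $2\eps^{1/4}m$ further choices are occupied. So the process succeeds and yields disjoint $(r-1)$-paths.

Exactly $\ell$ vertices remain in each cluster, and none remain elsewhere. On these vertices the pairs of the tiling are $(d/2,2\eps)$-super-regular. For each clique $K$ of the tiling, Lemma~\ref{lem:blowup} gives an $(r-1)$-path through all its remaining vertices, running through the clusters in the order of $K$. We restrict its first and last $r-1$ vertices so that it fits between $y$ and $y'$. By typicality the prescribed sets have order at least $(d/2)^rm-2\eps^{1/4}m$. Filling all the cuts in this way produces a Hamiltonian $(r-1)$-cycle.
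\end{proof}

\section{Conclusion}

\subsection{The optimal constant}
When some part has order close to $n/r$, Theorem~\ref{thm:const} determines the threshold only up to an additive constant, and the proof gives no explicit value for it. Proposition~\ref{prop:ex} shows that $C(r)\ge r$ and $C(3)\ge4$. It remains to find the least value of $C(r)$, or at least to decide whether it is linear in $r$.

\subsection{The balanced $r$-partite case}
Among large balanced $k$-partite graphs, the condition $\delta_\cP(G)>1-\frac1r$ forces a Hamiltonian $(r-1)$-cycle when $k>r$ (Corollary~\ref{cor}) and when $k=r=2$ \cite{MoMo}. It does not when $k=r=3$, although it does force a perfect $K_3$-tiling \cite{MM}. We do not know the answer for $k=r\ge4$.

\end{document}
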